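# Derived limits along a scale, Martin's Axiom and a weak club principle for bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Suppose that ${}^\omega\omega$ carries a scale of length $\lambda>\aleph_1$, and let $\mathbf A$ be the inverse system of Mardešić and Prasolov. We show that $\lim^2\mathbf A\neq0$ if $\lambda=\aleph_2$, if Martin's Axiom holds, or if $\lambda$ is not Mahlo in $L$. No guessing principle is assumed. Its place is taken by a weak form of $\clubsuit$ which predicts only upper bounds, and which follows from the existence of the scale.

We also show that Martin's Axiom implies $\lim^n\mathbf A=0$ for all $n\ge3$. Hence $\mathfrak b=\mathfrak d=\aleph_n$ implies $\lim^n\mathbf A\ne0$ exactly when $n\le2$. Further, Martin's Axiom refutes the additivity of strong homology, and large cardinals are needed to make all the derived limits of $\mathbf A$ vanish in the presence of a scale.

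## §0. Introduction.

Suppose that $G$ is an abelian group. For $f\in{}^\omega\omega$ let $I_f=\{(m,k):k\le f(m)\}$. The groups $\bigoplus_{I_f}G$ and the restriction maps form an inverse system $\mathbf A[G]$, and we write $\mathbf A$ for $\mathbf A[\mathbb Z]$. We ask which derived limits of this system vanish when there is a scale, that is, when $\mathfrak b=\mathfrak d$.

The system comes from Mardešić and Prasolov [MaPr]. They showed that if strong homology is additive, even just on closed subspaces of Euclidean spaces, then $\lim^n\mathbf A=0$ for all $n\ge1$. The first derived limit is nonzero if $\mathfrak d=\aleph_1$ and zero under PFA (Dow, Simon and Vaughan [DSV]), and it is not decided by $MA+\neg CH$ (Todorčević [To]). All the derived limits vanish after a Hechler iteration of weakly compact length (Bergfalk and Lambie-Hanson [BL]). They also vanish after adding $\beth_\omega$ Cohen reals [BHL]. The first of these models has a scale and the second does not.

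By Goblot's theorem [Go], $\mathfrak d=\aleph_n$ implies $\lim^k\mathbf A=0$ for $k>n$. It is natural to expect that $\lim^n\mathbf A\neq0$ in this situation, but for $n\ge2$ the known proofs use guessing principles that go beyond ZFC.

- Bergfalk [Be] obtained $\lim^2\mathbf A\ne0$ from $\mathfrak b=\mathfrak d=2^{\aleph_0}=\aleph_2$ and $\diamondsuit(S^{\aleph_2}_{\aleph_1})$.
- Veličković and Vignati [VeVi] treated all $n$, using $\mathfrak b=\mathfrak d=\aleph_n$ and weak diamonds. Their hypotheses were refined by Casarosa and Lambie-Hanson [CaL] and by Bannister [Ba]. See also [BaMo].
- The closest work is that of Casarosa [Ca], who obtained $\lim^2\mathbf A\neq0$ from $\mathfrak d=2^{\aleph_0}=\aleph_2$ and $\clubsuit(S^{\aleph_2}_{\aleph_1})$. For longer scales he used a variant of $\clubsuit$ together with a square sequence.

This leaves the problem of whether the guessing hypotheses can be dropped. We solve it for scales: they can be dropped for $n=2$, and they cannot for any $n\ge3$.

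In the first section we show that for $n\ge2$ every $n$-coherent family with countable coefficients is trivialized by a ccc forcing. It follows in 1.7 that $MA$ implies $\lim^n\mathbf A=0$ for all $n\ge3$.

In the second section we prove the nonvanishing theorem, 2.7. Its source is an idea which Džamonja and Shelah used to show that certain normal filters are not saturated [DjSh 545, 1.13, 2.7 and 2.8]. One cannot in ZFC predict a function on $\lambda$. One can, however, fix in advance small sets which catch the behaviour of every function near points of a suitable cofinality, and this may be all that an argument needs.

Casarosa [Ca, §2] suggested that a functional form of their principle $\clubsuit^*_-$ might lead to nonvanishing theorems. We use their small sets differently. On each of these sets the errors of a trivialization are described by one real, so the scale bounds them. We then plant a Hausdorff gap whose errors lie beyond that bound.

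The consequences are collected in 2.8. Our method does not settle the case $\mathfrak b<\mathfrak d=\aleph_2$, which is left as Question 2.9.

**Notation 0.0.** (0) $S^\lambda_\theta=\{\delta<\lambda:\operatorname{cf}(\delta)=\theta\}$. For a set $C$ of ordinals, $\operatorname{acc}(C)$ is the set of nonzero $\alpha\in C$ with $\alpha=\sup(C\cap\alpha)$.

(1) "Almost all" means all but finitely many. Sums of functions are formed on the intersection of their domains, and $\varphi=^*\psi$ means that $\varphi$ and $\psi$ agree at almost all points of this intersection.

(2) A *tower* is a sequence $\langle a_\alpha:\alpha<\lambda\rangle$ of subsets of $\omega$ such that for $\alpha<\beta$ we have $a_\alpha\subseteq^*a_\beta$ and $a_\beta\setminus a_\alpha$ is infinite.

(3) A *scale* is a $<^*$-increasing sequence which is cofinal in $({}^\omega\omega,\le^*)$. If $\mathfrak b=\mathfrak d=\lambda$, then $\lambda$ is regular and there is a scale of length $\lambda$. Recall that $MA$ implies $\mathfrak b=\mathfrak d=2^{\aleph_0}$.

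(4) We identify $\omega\times\omega$ with $\omega$, and let $\mathcal I_{\mathbf A}=\{I_f:f\in{}^\omega\omega\}\subseteq\mathcal P(\omega)$.

## §1. Coherent families and Martin's Axiom.

Throughout this section, $\mathcal I$ is a family of subsets of $\omega$ and $G$ is an abelian group. We start by recalling the combinatorial description of the derived limits.

**Definition 1.1.** (0) For $k<\omega$, let $P^k(\mathcal I)$ be the group of all families $\Phi=\langle\varphi_{\bar a}:\bar a\in\mathcal I^{k+1}\rangle$, with $\varphi_{\bar a}:\bigcap\bar a\to G$, which are *alternating*. This means that $\varphi_{\bar a}=0$ if $\bar a$ has a repetition, and that $\varphi_{\bar a}$ changes sign when two entries of $\bar a$ are interchanged. We let
$$(d\Phi)_{\bar a}=\sum_{l\le k+1}(-1)^l\varphi_{\bar a^l}\qquad(\bar a\in\mathcal I^{k+2}),$$
where $\bar a^l$ is $\bar a$ without its $l$-th entry. We also let $P^{-1}(\mathcal I)$ consist of all $\psi:\bigcup\mathcal I\to G$, with $(d\psi)_a=\psi\restriction a$.

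(1) For $k\ge0$, let $C^k(\mathcal I)$ consist of those $\Phi\in P^k(\mathcal I)$ in which every $\varphi_{\bar a}$ has finite support. The $n$-th cohomology group of the complex $\langle C^k(\mathcal I),d\rangle$ is denoted by $H^n(\mathcal I,G)$.

(2) Let $n\ge1$. A family $\Phi\in P^{n-1}(\mathcal I)$ is *$n$-coherent* if $d\Phi\in C^n(\mathcal I)$. It is *trivial* if $\Phi-d\Psi\in C^{n-1}(\mathcal I)$ for some $\Psi\in P^{n-2}(\mathcal I)$. Such a $\Psi$ is a *trivialization* of $\Phi$.

**Fact 1.2.** (See [Be], [BL] and [Ca, §2].) For $n\ge1$, the group $\lim^n\mathbf A[G]$ is isomorphic to the group of $n$-coherent $G$-valued families on $\mathcal I_{\mathbf A}$ modulo the trivial ones.

For $z\in\omega$ let $\mathcal I_z=\{a\in\mathcal I:z\in a\}$. Evaluating $\Phi\in P^k(\mathcal I)$ at $z$ gives an ordinary alternating $G$-valued $k$-cochain $\Phi^z$ on the full simplex with vertex set $\mathcal I_z$. This operation commutes with $d$, and any choice of such cochains, one for each $z$, gives a member of $P^k(\mathcal I)$. The following remarks are standard.

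**Observation 1.3.** (0) On a simplex, every $0$-cocycle is constant and every cocycle of positive degree is a coboundary. If $U\subseteq V$, *then* every cocycle on the simplex $U$ extends to a cocycle on the simplex $V$.

(1) For $n\ge1$, the map $\Phi\mapsto d\Phi$ induces an isomorphism from the $n$-coherent families modulo the trivial ones onto $H^n(\mathcal I,G)$. In particular, $\lim^n\mathbf A[G]\cong H^n(\mathcal I_{\mathbf A},G)$.

(2) If $\mathcal J\subseteq\mathcal I$ is $\subseteq^*$-cofinal in $\mathcal I$, *then* every $n$-coherent family on $\mathcal J$ extends to one on $\mathcal I$. Hence $H^n(\mathcal J,G)\neq0$ implies $H^n(\mathcal I,G)\ne0$.

(3) If $\mathcal I$ is countable, *then* $H^1(\mathcal I,G)=0$.

**Proof.** (0) The statement about $0$-cocycles is clear, and constants extend. If $c$ is a cocycle of positive degree on a nonempty $U$, fix $v\in U$ and let $b(\bar a)=c(v,\bar a)$. Then $db=c$. To extend $c$ to $V$, extend $b$ by zero and apply $d$.

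(1) By (0), applied at each $z$, the complex $\langle P^k(\mathcal I):k\ge-1\rangle$ is exact in all degrees $\ge0$. So every cocycle in $C^n(\mathcal I)$ has the form $d\Phi$, and such a $\Phi$ is $n$-coherent. For $b\in C^{n-1}(\mathcal I)$, we have $d\Phi=db$ iff $\Phi-b=d\Psi$ for some $\Psi\in P^{n-2}(\mathcal I)$.

(2) Choose $\pi:\mathcal I\to\mathcal J$ which is the identity on $\mathcal J$ and satisfies $a\subseteq^*\pi(a)$. Given $\Phi$ on $\mathcal J$, let $\varphi'_{\bar a}$ agree with $\varphi_{\pi\bar a}$ on $\bigcap\bar a\cap\bigcap\pi\bar a$ and vanish at the finitely many other points of $\bigcap\bar a$. This family is $n$-coherent and extends $\Phi$. Any trivialization of it restricts to one of $\Phi$.

(3) Let $\mathcal I=\{a_l:l<\omega\}$ and let $\Phi$ be $1$-coherent. Set $\psi(z)=\varphi_{a_l}(z)$ for the least $l$ with $z\in a_l$. Then $\psi=^*\varphi_{a_l}$ for every $l$. $\bigstar_{1.3}$

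The next lemma is what separates the dimensions $n\ge2$ from the dimension $1$.

**Lemma 1.4.** Suppose that $n\ge2$ and $c$ is an $n$-cocycle on the simplex $U\cup V$. Let $b_U$ and $b_V$ be $(n-1)$-cochains on $U$ and on $V$ which agree on $U\cap V$, with $db_U=c\restriction U$ and $db_V=c\restriction V$.

*Then* there is a cochain $b$ on $U\cup V$ which extends both and satisfies $db=c$.

**Proof.** Choose $b^*$ on $U\cup V$ with $db^*=c$. The differences $b^*\restriction U-b_U$ and $b^*\restriction V-b_V$ are cocycles of degree $n-1\ge1$. By 1.3(0) they are equal to $de_U$ and $de_V$, for some $(n-2)$-cochains $e_U$ on $U$ and $e_V$ on $V$.

On $U\cap V$ the difference $e_U-e_V$ is a cocycle, so it extends to a cocycle $e'$ on $V$. Now $e_U$ and $e_V+e'$ agree on $U\cap V$. Let $e$ be their common extension to $U\cup V$ which is zero on all other tuples. Then $b=b^*-de$ is as required. $\bigstar_{1.4}$

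**Theorem 1.5.** Suppose that $G$ is countable and $n\ge2$. Assume that either $\mathcal I$ is countable, or $MA$ holds and $|\mathcal I|<2^{\aleph_0}$.

*Then* $H^n(\mathcal I,G)=0$.

**Proof.** Let $c\in C^n(\mathcal I)$ be a cocycle. Let $\mathbb P$ be the set of all pairs $(u,b)$ such that $u\subseteq\mathcal I$ is finite, $b\in C^{n-1}(u)$ and $db=c\restriction u$. We order $\mathbb P$ by extension.

**Claim 1.5.a.** If $(u,b),(v,b')\in\mathbb P$, and $b$ and $b'$ agree on the tuples from $u\cap v$, *then* the two conditions are compatible.

**Proof of 1.5.a.** We define $b''$ on $u\cup v$ one point $z$ at a time. For almost all $z$, the cochains $(c\restriction(u\cup v))^z$, $b^z$ and $(b')^z$ are all zero, and there we let $(b'')^z=0$. For each of the remaining $z$ we apply 1.4 to the simplices $u_z$ and $v_z$. Then $b''$ has finite supports, and $(u\cup v,b'')$ extends both conditions. $\bigstar_{1.5.a}$

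*Continuation of the proof of 1.5.* For each finite $r\subseteq\mathcal I$ the group $C^{n-1}(r)$ is countable. So, by the $\Delta$-system lemma, every uncountable subset of $\mathbb P$ contains two conditions as in 1.5.a. Hence $\mathbb P$ is ccc.

For every $a\in\mathcal I$, the set $\{(u,b)\in\mathbb P:a\in u\}$ is dense.

[Why? An alternating cochain of positive degree vanishes on a single vertex. So $(\{a\},0)\in\mathbb P$, and by 1.5.a this condition is compatible with every other one.]

Under either assumption there is a filter which meets these $|\mathcal I|$ dense sets. The union of its second coordinates is some $b\in C^{n-1}(\mathcal I)$ with $db=c$. $\bigstar_{1.5}$

We can go one cardinal further at the price of one dimension. This is the inductive step of Goblot's theorem.

**Lemma 1.6.** Suppose that $n\ge2$ and $\mathcal I$ is infinite. Assume that $H^n(\mathcal J,G)=H^{n-1}(\mathcal J,G)=0$ for all $\mathcal J\subseteq\mathcal I$ with $|\mathcal J|<|\mathcal I|$.

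*Then* $H^n(\mathcal I,G)=0$.

**Proof.** Enumerate $\mathcal I$ in order type $|\mathcal I|$, and let $\mathcal I^\xi$ consist of the first $\xi$ members. Given a cocycle $c\in C^n(\mathcal I)$, we build an increasing sequence of $b_\xi\in C^{n-1}(\mathcal I^\xi)$ with $db_\xi=c\restriction\mathcal I^\xi$. At limits we take unions.

Given $b_\xi$, choose $b'\in C^{n-1}(\mathcal I^{\xi+1})$ with $db'=c\restriction\mathcal I^{\xi+1}$. Then $b'\restriction\mathcal I^\xi-b_\xi$ is a cocycle, so it equals $de$ for some $e\in C^{n-2}(\mathcal I^\xi)$. Extend $e$ by zero to $\mathcal I^{\xi+1}$ and let $b_{\xi+1}=b'-de$. The union of all the $b_\xi$ shows that $c$ is a coboundary. $\bigstar_{1.6}$

**Corollary 1.7.** Suppose that $G$ is countable.

(1) (Goblot) If $|\mathcal I|\le\aleph_1$, *then* $H^2(\mathcal I,G)=0$.

(2) If $MA$ holds, *then* $H^n(\mathcal I,G)=0$ for every $\mathcal I\subseteq\mathcal P(\omega)$ and every $n\ge3$. In particular, $\lim^n\mathbf A[G]=0$ for all $n\ge3$.

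**Proof.** (1) By 1.3(3), 1.5 and 1.6.

(2) If $|\mathcal I|<2^{\aleph_0}$, use 1.5. Otherwise apply 1.5 in dimensions $n$ and $n-1$, and then use 1.6. $\bigstar_{1.7}$

## §2. The principle $\clubsuit^*_{\rm bd}$ and the second derived limit.

The aim of this section is to show that 1.7(2) does not extend to $n=2$. We first fix the small sets. For $\lambda=\aleph_2$ they come from filtrations like those in [DjSh 545, 2.7]. For larger $\lambda$ they come from the theorem of Shelah on which [DjSh 545, 1.13.a] is based.

**Fact 2.1.** Suppose that $\lambda\ge\aleph_2$ is regular. *Then* there are countable sets $y_\xi\subseteq\lambda$ $(\xi<\lambda)$, a stationary $S\subseteq S^\lambda_{\aleph_1}$, and for each $\gamma\in S$ an increasing sequence $\langle\gamma_i:i<\omega_1\rangle$ cofinal in $\gamma$, such that
$$\gamma\in S\ \&\ j<\omega_1\implies(\exists\xi<\gamma)\,\bigl(\{\gamma_i:i<j\}\subseteq y_\xi\bigr).$$

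**Proof.** *Case 1.* $\lambda=\aleph_2$.

Write each $\alpha<\omega_2$ as the union of a $\subseteq$-increasing sequence $\langle x^\alpha_\epsilon:\epsilon<\omega_1\rangle$ of countable sets, and let $y_{\omega_1\cdot\alpha+\epsilon}=x^\alpha_\epsilon$. Let $S=\{\gamma\in S^\lambda_{\aleph_1}:\omega_1\cdot\gamma=\gamma\}$, and choose the cofinal sequences arbitrarily. The countable set $\{\gamma_i:i<j\}$ is included in $x^{\gamma_j}_\epsilon$ for some $\epsilon$, and $\omega_1\cdot\gamma_j+\epsilon<\gamma$.

*Case 2.* $\lambda>\aleph_2$.

By [Sh 420, 1.5], the ideal $I[\lambda]$ contains a stationary subset of $S^\lambda_{\aleph_1}$. This gives a sequence $\langle y'_\xi:\xi<\lambda\rangle$ of subsets of $\lambda$ and a stationary $S\subseteq S^\lambda_{\aleph_1}$ with the following property. Every $\gamma\in S$ has a cofinal subset of order type $\omega_1$, all of whose proper initial segments belong to $\{y'_\xi:\xi<\gamma\}$. Let $y_\xi=y'_\xi$ if this set is countable, and $y_\xi=\emptyset$ otherwise. $\bigstar_{2.1}$

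**Definition 2.2.** For a regular $\lambda\ge\aleph_2$, the principle $\clubsuit^*_{\rm bd}(\lambda)$ means:

There is a stationary $S\subseteq S^\lambda_{\aleph_1}$, and for each $\gamma\in S$ there are an increasing sequence $\langle\gamma_i:i<\omega_1\rangle$ cofinal in $\gamma$ and functions $h^\gamma_j:j\to\omega$ $(j<\omega_1)$, with the following property. For every $s:[\lambda]^2\to\omega$ there is a club $E$ of $\lambda$ such that
$$\gamma\in S\cap E\ \&\ j<\omega_1\implies s(\gamma_i,\gamma_j)\le h^\gamma_j(i)\ \text{ for almost all } i<j.$$

As the guessing takes place on a club, $S$ may be replaced by any of its stationary subsets.

**Theorem 2.3.** If $\mathfrak b=\mathfrak d=\lambda>\aleph_1$, *then* $\clubsuit^*_{\rm bd}(\lambda)$ holds.

**Proof.** Fix a scale $\langle f_\zeta:\zeta<\lambda\rangle$, the objects given by 2.1, and an injection $k_\xi:y_\xi\to\omega$ for each $\xi<\lambda$. For $\gamma\in S$ and $j<\omega_1$, choose $\xi=\xi(\gamma,j)<\gamma$ with $\{\gamma_i:i<j\}\subseteq y_\xi$, and define
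$$h^\gamma_j(i)=f_\gamma\bigl(k_\xi(\gamma_i)\bigr).$$

Let $s:[\lambda]^2\to\omega$ be given. For all $\xi,\beta<\lambda$, since the scale is cofinal, there is a $\zeta(\xi,\beta)<\lambda$ such that
$$s(\alpha,\beta)\le f_{\zeta(\xi,\beta)}\bigl(k_\xi(\alpha)\bigr)\ \text{ for almost all }\alpha\in y_\xi\cap\beta.$$
Let $E$ be the club of ordinals closed under the function $\zeta$.

If $\gamma\in S\cap E$ and $\xi=\xi(\gamma,j)$, then $\zeta(\xi,\gamma_j)<\gamma$, so $f_{\zeta(\xi,\gamma_j)}<^*f_\gamma$. As $i\mapsto k_\xi(\gamma_i)$ is injective on $j$, the required inequality holds for almost all $i<j$. $\bigstar_{2.3}$

We next need Hausdorff's construction [Ha], in a form in which the disagreements occur beyond prescribed bounds.

**Lemma 2.4.** Assume $\mathfrak b>\aleph_1$. Suppose that $\langle a_i:i<\omega_1\rangle$ is a tower, $g_j:j\to\omega$ for $j<\omega_1$, and $v$ is a nonzero element of $G$.

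*Then* there is a $1$-coherent family of functions $\chi_i:a_i\to\{0,v\}$ $(i<\omega_1)$ with the following property. For all $j<\omega_1$ and $m<\omega$, for almost all $i<j$ there is a $z\in a_i\cap a_j$ with
$$z\ge\max\{m,g_j(i)\}\quad\text{and}\quad\chi_i(z)\ne\chi_j(z).$$

**Proof.** Fix injections $e_j:j\to\omega$ $(j<\omega_1)$ with $e_j\restriction i=^*e_i$ for $i<j$, as in the usual construction of an Aronszajn tree [Ku]. Since $\mathfrak b>\aleph_1$, there is a strictly increasing $K:\omega\to\omega$ such that for each $j$ we have $g_j(i)\le K(e_j(i))$ for almost all $i<j$. Let $h_j=K\circ e_j$. These functions are injective, and $h_j\restriction i=^*h_i$ for $i<j$.

For $i<j$, say that $z$ *separates $i$ from $j$* if
$$z\in a_i\cap a_j,\qquad z\ge h_j(i),\qquad\chi_i(z)=v,\qquad\chi_j(z)=0.$$
We choose $\chi_j$ by induction on $j$ so that:

(I) $\chi_j=^*\chi_i$ for all $i<j$.

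(II) If $j=i+1$, then $\chi_j$ is constantly $v$ on $a_j\setminus a_i$.

(III) Almost all $i<j$ are separated from $j$ by some $z$.

This suffices, because $h_j(i)\ge\max\{m,g_j(i)\}$ for almost all $i<j$.

Let $\chi_0=0$. At stage $j>0$, first choose $\chi:a_j\to\{0,v\}$ which satisfies (I) and (II). If $j=i+1$, copy $\chi_i$ on $a_i\cap a_j$ and use $v$ elsewhere. If $j$ is a limit, use the function from the proof of 1.3(3), extended by $0$ and restricted to $a_j$. Let $B$ be the set of $i<j$ which would not be separated from $j$ if we set $\chi_j=\chi$.

For every $i'<j$, the set $B\cap i'$ is finite.

[Why? Choose $m$ such that $a_{i'}\setminus m\subseteq a_j$ and $\chi$ agrees with $\chi_{i'}$ on $a_{i'}\setminus m$. For almost all $i<i'$ we have $h_j(i)=h_{i'}(i)\ge m$, and some $z$ separates $i$ from $i'$. This $z$ lies in $a_{i'}\setminus m$. Hence $z\in a_j$ and $\chi(z)=\chi_{i'}(z)=0$, so $i\notin B$.]

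If $B$ is finite, let $\chi_j=\chi$. Otherwise $j$ is a limit ordinal, and $B=\{i_0<i_1<\cdots\}$ is cofinal in $j$ and of order type $\omega$. For $l\ge1$ choose
$$z_l\in(a_{i_l}\cap a_j)\setminus\bigcup_{l'<l}a_{i_{l'}}\quad\text{with}\quad z_l\ge h_j(i_l)\quad\text{and}\quad\chi_{i_l}(z_l)=v.$$
By (I) and (II) at the earlier stages, almost every point of the infinite set $a_{i_{l-1}+1}\setminus a_{i_{l-1}}$ will do.

Let $\chi_j$ be $0$ on $Z=\{z_l:l\ge1\}$ and equal to $\chi$ elsewhere. The set $Z$ has finite intersection with each $a_{i_l}$, hence with each $a_i$ for $i<j$. So (I) holds. Changing values to $0$ does not destroy any separation, and $z_l$ separates $i_l$ from $j$. So (III) holds. $\bigstar_{2.4}$

To carry a construction along a long scale, we must be able to pass the points of large cofinality. One way to do this is provided by 1.5. Another, used in [CaL] and [Ca], is provided by square sequences.

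**Definition 2.5.** A *regressive square* on a regular uncountable cardinal $\lambda$ is a sequence $\langle D_\gamma:\gamma<\lambda\rangle$ such that:

(i) $D_\gamma$ is a closed subset of $\gamma$, and it is unbounded in $\gamma$ if $\operatorname{cf}(\gamma)>\aleph_0$.

(ii) If $\delta\in D_\gamma$, then $D_\delta=D_\gamma\cap\delta$.

(iii) $\operatorname{otp}(D_\gamma)<\gamma$ for club many $\gamma$.

**Observation 2.6.** Let $\lambda$ be regular and uncountable.

(1) If $\lambda$ is not Mahlo in $L$, *then* there is a regressive square on $\lambda$.

(2) Suppose that there is a regressive square on $\lambda$, and $S\subseteq\lambda$ is stationary. *Then* there are a stationary $S'\subseteq S$ and a regressive square $\langle D'_\gamma:\gamma<\lambda\rangle$ with $D'_\gamma\cap S'=\emptyset$ for all $\gamma$.

**Proof.** (1) By Jensen [Je], in $L$ there is a sequence $\langle C_\gamma\rangle$, indexed by the singular limit ordinals, with the following properties. Each $C_\gamma$ is a club of $\gamma$ of order type $<\gamma$. If $\delta\in\operatorname{acc}(C_\gamma)$, then $\delta$ is singular and $C_\delta=C_\gamma\cap\delta$.

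Let $\pi$ enumerate in increasing order a club of $\lambda$ which consists of limit ordinals singular in $L$. Define
$$D_\gamma=\{\delta<\gamma:\pi(\delta)\in\operatorname{acc}(C_{\pi(\gamma)})\}.$$
Clause (i) holds since $\pi$ is continuous, and (ii) follows from the coherence of the $C_\gamma$. Clause (iii) holds at the fixed points of $\pi$.

(2) By Fodor's lemma, there is a $\tau$ such that $S'=\{\gamma\in S:\operatorname{otp}(D_\gamma)=\tau\}$ is stationary. Let $D'_\gamma=D_\gamma$ if $\operatorname{otp}(D_\gamma)\le\tau$. Otherwise, obtain $D'_\gamma$ by removing the first $\tau+1$ elements of $D_\gamma$. Clauses (i) and (iii) are preserved.

Suppose that $\delta\in D'_\gamma$. Then $\operatorname{otp}(D_\delta)<\tau$ in the first case, and $\operatorname{otp}(D_\delta)>\tau$ in the second. In both cases $D'_\delta=D'_\gamma\cap\delta$ and $\delta\notin S'$. $\bigstar_{2.6}$

We come to the main result. The outline of the recursion, in which one trivializes the family built so far and then adds a nontrivial $1$-coherent family, is that of [Be].

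**Main Theorem 2.7.** Assume that $\mathfrak b=\mathfrak d=\lambda>\aleph_1$, and that at least one of the following holds:

(a) $H^2(\mathcal J,G_0)=0$ for every countable group $G_0$ and every $\mathcal J\subseteq\mathcal P(\omega)$ with $|\mathcal J|<\lambda$.

(b) There is a regressive square on $\lambda$.

*Then* $H^2(\{a_\alpha:\alpha<\lambda\},G)\ne0$ for every tower $\langle a_\alpha:\alpha<\lambda\rangle$ and every nontrivial abelian group $G$.

**Proof.** Fix a nonzero $v\in G$, and let $G_0$ be the subgroup it generates. We index families by ordinals. A $2$-coherent family $\Phi$ on an ordinal $\gamma\le\lambda$ is then given by functions $\varphi_{\alpha\beta}$ on $a_\alpha\cap a_\beta$ $(\alpha<\beta<\gamma)$ with
$$\varphi_{\beta\delta}-\varphi_{\alpha\delta}+\varphi_{\alpha\beta}=^*0\qquad(\alpha<\beta<\delta<\gamma).$$
A trivialization of $\Phi$ is a sequence of functions $\theta_\alpha$ on $a_\alpha$ $(\alpha<\gamma)$ with $\theta_\beta-\theta_\alpha=^*\varphi_{\alpha\beta}$ for $\alpha<\beta<\gamma$.

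**Claim 2.7.a.** Suppose that $\Phi$ is a $2$-coherent $G_0$-valued family on $\gamma$, and $\operatorname{cf}(\gamma)\le\aleph_0$. *Then* $\Phi$ is trivial. Moreover, for $\delta<\gamma$, every trivialization of $\Phi\restriction(\delta+1)$ extends to one of $\Phi$.

**Proof of 2.7.a.** It suffices to extend a trivialization $\bar\theta$ of $\Phi\restriction(\delta+1)$ to one of $\Phi\restriction(\beta+1)$, where $\delta<\beta<\gamma$. We can then repeat this along a countable cofinal subset of $\gamma$. For the first assertion we start from $\delta=0$.

Let $\theta'_\beta=0$. For $\alpha<\beta$, let $\theta'_\alpha$ be $-\varphi_{\alpha\beta}$ on $a_\alpha\cap a_\beta$ and $0$ on the finite set $a_\alpha\setminus a_\beta$. By coherence, $\bar\theta'$ trivializes $\Phi\restriction(\beta+1)$.

Let $\eta$ be $\theta_\delta-\theta'_\delta$, extended by $0$ to $\omega$. For $\alpha\le\delta$ we have $\theta_\delta-\theta_\alpha=^*\theta'_\delta-\theta'_\alpha$ and $a_\alpha\subseteq^*a_\delta$, so $\theta_\alpha=^*\theta'_\alpha+\eta$. Hence setting $\theta_\alpha=\theta'_\alpha+\eta$ for $\delta<\alpha\le\beta$ gives the required extension. $\bigstar_{2.7.a}$

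*Continuation of the proof of 2.7.* By 2.3, fix $S$, $\langle\gamma_i:i<\omega_1\rangle$ and $h^\gamma_j$ which witness $\clubsuit^*_{\rm bd}(\lambda)$. If (a) fails, we use (b) and 2.6(2) to shrink $S$ and to fix a regressive square $\langle D_\gamma:\gamma<\lambda\rangle$ with $D_\gamma\cap S=\emptyset$ for all $\gamma$.

We define a $G_0$-valued $2$-coherent family $\Phi$ on $\lambda$ by recursion. At stage $\gamma$ we are given $\Phi\restriction\gamma$. We shall choose a trivialization $\bar\theta^\gamma=\langle\theta^\gamma_\alpha:\alpha<\gamma\rangle$ of it and a $1$-coherent family $\langle\chi^\gamma_\alpha:\alpha<\gamma\rangle$, both $G_0$-valued, and then set
$$\varphi_{\alpha\gamma}=(\chi^\gamma_\alpha-\theta^\gamma_\alpha)\restriction(a_\alpha\cap a_\gamma).\tag{1}$$
This preserves coherence, since for $\alpha<\beta<\gamma$ we get
$$\varphi_{\beta\gamma}-\varphi_{\alpha\gamma}=^*\theta^\gamma_\alpha-\theta^\gamma_\beta=^*-\varphi_{\alpha\beta}.$$
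For $\gamma\notin S$ we shall always take $\chi^\gamma_\alpha=0$.

*The choice of $\bar\theta^\gamma$.* If (a) holds, take any trivialization. Otherwise we maintain that $\bar\theta^\delta\subseteq\bar\theta^\gamma$ for all $\delta\in D_\gamma$, and there are three cases.

*Case 1.* $D_\gamma=\emptyset$.

Then $\operatorname{cf}(\gamma)\le\aleph_0$, and 2.7.a gives a trivialization.

*Case 2.* $D_\gamma$ has a largest element $\delta$.

Again $\operatorname{cf}(\gamma)\le\aleph_0$. Since $\delta\notin S$, we have $\varphi_{\alpha\delta}=^*-\theta^\delta_\alpha$ for $\alpha<\delta$. So $\bar\theta^\delta$, followed by the zero function on $a_\delta$, trivializes $\Phi\restriction(\delta+1)$. Extend this to $\bar\theta^\gamma$ by 2.7.a. Every other element of $D_\gamma$ lies in $D_\delta$, so the requirement is maintained.

*Case 3.* $D_\gamma$ is nonempty and has no largest element.

Then $D_\gamma$ is unbounded in $\gamma$. By 2.5(ii), the $\bar\theta^\delta$ for $\delta\in D_\gamma$ form a chain, and we let $\bar\theta^\gamma$ be its union.

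*The choice of $\bar\chi^\gamma$ for $\gamma\in S$.* For $\alpha<\beta<\gamma$, let $t^\gamma(\alpha,\beta)$ be the least $m$ such that
$$\theta^\gamma_\beta-\theta^\gamma_\alpha=\varphi_{\alpha\beta}\ \text{ on }\ (a_\alpha\cap a_\beta)\setminus m.$$
Apply 2.4 to the tower $\langle a_{\gamma_i}:i<\omega_1\rangle$ and the functions
$$g_j(i)=\max\{h^\gamma_j(i),\,t^\gamma(\gamma_i,\gamma_j)\}.$$
This gives $\chi^\gamma_{\gamma_i}$ for $i<\omega_1$. By 1.3(2), we extend these to a $1$-coherent family indexed by all $\alpha<\gamma$. This completes the recursion.

*$\Phi$ is not trivial.* Suppose that $\psi_\alpha:a_\alpha\to G$ $(\alpha<\lambda)$ trivialize $\Phi$. For $\alpha<\beta<\lambda$, let $s(\alpha,\beta)$ be the least $m$ such that
$$\psi_\beta-\psi_\alpha=\varphi_{\alpha\beta}\ \text{ on }\ (a_\alpha\cap a_\beta)\setminus m.$$
Let $E$ be the club which $\clubsuit^*_{\rm bd}(\lambda)$ gives for $s$, and fix $\gamma\in S\cap E$.

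For each $i<\omega_1$, choose $m_i\ge s(\gamma_i,\gamma)$ with $a_{\gamma_i}\setminus m_i\subseteq a_\gamma$. By (1),
$$\chi^\gamma_{\gamma_i}=\psi_\gamma-\psi_{\gamma_i}+\theta^\gamma_{\gamma_i}\ \text{ on }\ a_{\gamma_i}\setminus m_i.\tag{2}$$
There are an uncountable $X\subseteq\omega_1$ and an $m$ such that $m_i=m$ for all $i\in X$. Fix $j\in X$ with $X\cap j$ infinite.

By the choice of $E$, we have $s(\gamma_i,\gamma_j)\le h^\gamma_j(i)$ for almost all $i<j$. Combining this with 2.4, we find an $i\in X\cap j$ and a $z\in a_{\gamma_i}\cap a_{\gamma_j}$ such that
$$z\ge\max\{m,\ s(\gamma_i,\gamma_j),\ t^\gamma(\gamma_i,\gamma_j)\}\quad\text{and}\quad\chi^\gamma_{\gamma_i}(z)\ne\chi^\gamma_{\gamma_j}(z).$$
On the other hand, (2) applies at $z$ to both $i$ and $j$. By the definitions of $t^\gamma$ and $s$, it gives
$$\begin{aligned}\chi^\gamma_{\gamma_j}(z)-\chi^\gamma_{\gamma_i}(z)&=\bigl(\theta^\gamma_{\gamma_j}-\theta^\gamma_{\gamma_i}\bigr)(z)-\bigl(\psi_{\gamma_j}-\psi_{\gamma_i}\bigr)(z)\\&=\varphi_{\gamma_i\gamma_j}(z)-\varphi_{\gamma_i\gamma_j}(z)=0.\end{aligned}$$
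This is a contradiction. So $\Phi$ is nontrivial as a $G$-valued family, and the theorem follows by 1.3(1). $\bigstar_{2.7}$

**Corollary 2.8.** (1) Suppose that $\mathfrak b=\mathfrak d=\lambda>\aleph_1$, and that $\lambda=\aleph_2$, or $MA$ holds, or $\lambda$ is not Mahlo in $L$. *Then* $\lim^2\mathbf A[G]\neq0$ for every nontrivial abelian group $G$.

(2) Assume $MA+\neg CH$. If $G$ is countable and nontrivial and $n\ge2$, *then* $\lim^n\mathbf A[G]\ne0$ iff $n=2$.

(3) For $n=1,2$, ZFC proves that $\mathfrak b=\mathfrak d=\aleph_n$ implies $\lim^n\mathbf A\ne0$. For each $n\ge3$, the statement $\lim^n\mathbf A\neq0$ is independent of $\mathrm{ZFC}+\mathfrak b=\mathfrak d=\aleph_n$.

(4) $MA$ implies that strong homology is not additive, even on closed subspaces of Euclidean spaces.

(5) If $\mathfrak b=\mathfrak d$ and $\lim^1\mathbf A=\lim^2\mathbf A=0$, *then* $\mathfrak d>\aleph_2$ and $\mathfrak d$ is Mahlo in $L$.

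**Proof.** (1) If $\langle f_\alpha:\alpha<\lambda\rangle$ is a scale, then $\langle I_{f_\alpha}:\alpha<\lambda\rangle$ is a tower which is $\subseteq^*$-cofinal in $\mathcal I_{\mathbf A}$. Hypothesis (a) of 2.7 holds by 1.7(1) if $\lambda=\aleph_2$, and by 1.5 under $MA$. In the third case, (b) holds by 2.6(1). Now apply 2.7, 1.3(2) and 1.3(1).

(2) By (1) and 1.7(2).

(3) The case $n=1$ is in [DSV], and the case $n=2$ is in (1). For $n\ge3$, nonvanishing is consistent with $\mathfrak b=\mathfrak d=\aleph_n$ by [VeVi]. Vanishing holds, by (2), in any model of $MA+2^{\aleph_0}=\aleph_n$.

(4) Under $CH$ we have $\lim^1\mathbf A\neq0$, and otherwise $\lim^2\mathbf A\ne0$ by (2). So the theorem of [MaPr] quoted in §0 applies.

(5) By [DSV] we have $\mathfrak d>\aleph_1$, and the rest follows from (1). $\bigstar_{2.8}$

The inequality $\mathfrak b>\aleph_1$ was used in both 2.3 and 2.4, and we do not know whether it can be removed.

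**Question 2.9.** Does $\mathfrak b=\aleph_1<\mathfrak d=\aleph_2$ imply $\lim^2\mathbf A\neq0$?

**Concluding Remarks 2.10.** (0) The countability of $G$ cannot be omitted from 1.7(2). By [CaL], $\mathfrak d=\aleph_n$ implies $\lim^n\mathbf A[\bigoplus_{\omega_n}\mathbb Z]\ne0$.

(1) Under $MA+\neg CH$, for countable $G\neq0$, a tower of regular length $\kappa$ has nonzero $H^2$ exactly when $\kappa=2^{\aleph_0}$. This follows from 1.5 and 2.7. In particular, all proper initial segments of the nontrivial family built in 2.7 are trivial, whatever their cofinality.

(2) Consider the statement that there is a scale and $\lim^n\mathbf A=0$ for all $n\ge1$. By 2.8(5) and [BL], its consistency strength is at least that of a Mahlo cardinal and at most that of a weakly compact cardinal. We have not determined it exactly.
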